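# Comparing Leaf Language Classes over the Straubing-Thérien Hierarchy: Decidable at Level 1, Undecidable at Level 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every language $L$ defines a complexity class $\mathrm{Leaf}^{\mathrm P}(L)$, in which $L$ evaluates the string of outputs of a nondeterministic polynomial time machine. We show that the classes defined by single regular languages cannot be compared effectively. There is a fixed language $K$ for which the following problem is $\Sigma^0_2$-complete: given a finite automaton for $L$, decide whether $\mathrm{Leaf}^{\mathrm P}(L)=\mathrm{Leaf}^{\mathrm P}(K)$ holds relative to every oracle. The same is true for inclusion. Both $K$ and $L$ can be taken from the second class of the boolean hierarchy over level $3/2$ of the Straubing-Thérien hierarchy, and both have a neutral letter. In particular, polylogtime reducibility between starfree languages is undecidable. At level 1 the answer is positive: for regular languages with a neutral letter, relativizable inclusion is decidable whenever the target language is piecewise testable. This extends Hertrampf's algorithm from the commutative case.

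**Classification:** finite automata, leaf languages, boolean hierarchy, oracle separations, undecidability

## 1 Introduction

Leaf languages connect finite automata with complexity theory [BCS92, Ver93]. A nondeterministic polynomial time machine writes one letter on each computation path, and it accepts if the resulting word lies in a given language $L$. The sets accepted in this way form the class $\mathrm{Leaf}^{\mathrm P}(L)$. For whole families of regular languages the outcome is well understood. The regular languages yield PSPACE, the starfree languages yield the polynomial time hierarchy [HLSVW93], and level $k-1/2$ of the Straubing-Thérien hierarchy yields $\Sigma^{\mathrm p}_k$ [BV98].

Much less is known about the class defined by a *single* regular language. Schmitz and Wagner [SW98] point to this as an important question. They list the four classes that arise from level $1/2$ and give upper bounds for the languages of level 1. Since all classes in question lie inside PSPACE, they are customarily compared by *relativizable inclusion*, that is, inclusion relative to every oracle. By [BCS92, Ver93] this amounts to polylogtime reducibility between the leaf languages. So an effective classification would have to solve the following problem:

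> Given finite automata for $L$ and $M$, does $\mathrm{Leaf}^{\mathrm P}(L)\subseteq\mathrm{Leaf}^{\mathrm P}(M)$ hold relative to every oracle, or is there an oracle separating the two classes?

The earlier results on this problem are positive. Hertrampf [Her95] gave an algorithm for the classes of bounded counting type. These belong to the commutative piecewise testable languages with a neutral letter. The chain method of [CHVW98] compares such classes with the boolean hierarchy over NP. Gap theorems for regular leaf languages near P and NP appear in [Bor95, BKS99, Gla04], and the last of these papers decides whether a regular language reduces to one of dot-depth $1/2$. The degree structure of regular languages under polylogtime and related reducibilities is studied in [SW05, Sel09]. The related membership problem is decidable for dot-depth three [PZ24], and a solution for all levels has been announced [DD26]. To our knowledge, the decidability of the problem above has remained open, even for starfree languages.

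We prove that it is undecidable, and we determine its degree. There is a fixed language $K$ over five letters such that relativizable inclusion in $\mathrm{Leaf}^{\mathrm P}(K)$ is $\Sigma^0_2$-complete, and so is relativizable equality with it (Theorem 6.1). All languages in the proof are differences of two languages of level $3/2$. Hence all complexity classes involved consist of differences of two $\Sigma^{\mathrm p}_2$ sets. It follows that neither the relativizable inclusions nor the oracle separations among these classes can be enumerated by an algorithm.

Our second result treats level 1, the level studied in [SW98]. Let $L$ be regular and let $M$ be piecewise testable, both with a neutral letter. We show that $L$ reduces to $M$ if and only if it does so by a finite scheme of a simple form, and that the absence of a reduction also has a finite witness. This gives a decision procedure (Theorem 6.4). Thus, for languages with a neutral letter, the problem is decidable at level 1 and undecidable at level 2.

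The undecidability proof associates a graph with each word and lets $L$ say that this graph is a nonempty clique. A reduction of $L$ to $K$ is then forced to 3-colour a graph which encodes a computation. Colouring problems were used for undecidability in automata theory by Barceló, Figueira and Morvan [BFM23, BFM26], who consider regular colourings of automatic graphs. Our task is to extract a colouring from an arbitrary polylogtime reduction. We do this with a counting argument in the spirit of [BS79] and of the satisfiability coding lemma [PPZ99]. The decidability proof uses Ramsey's theorem, a familiar tool for counting classes [Her95, CHVW98], together with compactness and Higman's lemma.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $u\preceq v$ if $u$ is a (scattered) subword of $v$. Regular languages are given by deterministic finite automata (dfa).

The Straubing-Thérien hierarchy starts with $\mathcal L_0=\{\emptyset,A^*\}$. The class $\mathcal L_{j+1/2}$ consists of the finite unions of languages $L_0a_1L_1\cdots a_mL_m$ with $L_i\in\mathcal L_j$ and $a_i\in A$, and $\mathcal L_{j+1}$ is its boolean closure. The second class of the boolean hierarchy over $\mathcal L_{3/2}$ is
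$$\mathcal L_{3/2}(2)=\{L_1\setminus L_2\mid L_1,L_2\in\mathcal L_{3/2}\}\subseteq\mathcal L_2 .$$
A language is in $\mathcal L_1$, or *piecewise testable*, if and only if for some $k$ membership depends only on the set of subwords of length at most $k$.

**Theorem 2.1 ([Tho82, PP86]).** *A language is in $\mathcal L_{k-1/2}$ if and only if it is defined by a $\Sigma_k$ sentence of $\mathrm{FO}[<]$.*

A letter is *neutral* for $L$ if inserting or deleting it never changes membership in $L$. We always denote the neutral letter by $\square$.

As in [SW98], the class $\mathrm{Leaf}^{\mathrm P}(L)$ is defined with balanced computation trees, and $\mathrm{Leaf}^{\mathrm P}(L)^O$ is its version relative to the oracle $O$. If $L$ has a neutral letter, then padding shows that the same class is obtained with unbalanced trees, or with paths that may output nothing.

We write $L\le_{\mathrm{plt}}M$ if there is a map $f$ with $w\in L\Leftrightarrow f(w)\in M$ such that $|f(w)|$ and any requested letter of $f(w)$ can be computed in time polylogarithmic in $|w|$. The algorithm knows $|w|$ and has random access to $w$.

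**Theorem 2.2 ([BCS92, Ver93]).** *$L\le_{\mathrm{plt}}M$ if and only if $\mathrm{Leaf}^{\mathrm P}(L)^O\subseteq\mathrm{Leaf}^{\mathrm P}(M)^O$ for every oracle $O$.*

If $M$ has a neutral letter, we can pad the outputs of a reduction to a length that depends only on $n=|w|$. On inputs of length $n$ the reduction is then a sequence of fewer than $2^d$ decision trees of depth at most $d$, one for each output position, where $d=(\log n)^{O(1)}$. We may assume $n<2^d$. Our lower bounds use only this description.

We use two more classical facts. Every set of words over a finite alphabet has finitely many $\preceq$-minimal elements [Hig52]. If $W_e$ denotes the $e$-th recursively enumerable set, then $\{e\mid W_e\text{ is finite}\}$ is $\Sigma^0_2$-complete [Soa87].

## 3 Clique Languages

The alphabets of this section consist of some *main letters*, the *eraser* $\bullet$ and the letter $\square$. A position of a word is *live* if it carries a main letter and no eraser occurs between it and the next main letter (or the end of the word, if there is no further main letter).

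**Definition 3.1.** Take the elements of $\mathbb Z_3=\{0,1,2\}$ as main letters. The language $K$ consists of the words which have at least one live position and in which no two live positions carry the same letter.

The languages that we compare with $K$ are built from a slow machine. A *queue automaton* has a finite set $Q$ of states, an initial state $q_0$, a set of *signal states*, an alphabet $\Gamma$, and a transition function $\delta:Q\times\Gamma\to Q\times\Gamma^*$. If $\delta(q,a)=(q',g)$, it moves from the configuration $(q,au)$ to $(q',ug)$.

**Lemma 3.2.** *There are a queue automaton and a computable map $e\mapsto\iota_e\in\Gamma^+$ with the following properties. For each $e$, the run $c_0=(q_0,\iota_e),c_1,c_2,\dots$ is infinite, and each configuration $c$ on it can be given a round number $\rho(c)$ such that:*

1. *$\rho(c_0)=1$, $\rho(c_t)\le\rho(c_{t+1})\le\rho(c_t)+1$ for all $t$, and $\rho(c_t)\to\infty$.*
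2. *The queue of $c_t$ has length $O(\log(2\rho(c_t)))$.*
3. *In polynomial time one can decide whether a configuration is on the run and, if so, compute its round number.*
4. *Signal states occur infinitely often on the run if and only if $W_e$ is infinite.*

*The constant in 2 and the algorithm in 3 may depend on $e$.*

*Proof.* Fix a one-tape Turing machine $U$ which never halts and which, on input $e$, enters a distinguished state infinitely often if and only if $W_e$ is infinite. Let $D_j$ be its instantaneous description after $j$ steps on input $e$. For $r\ge1$ put
$$Z_r=\mathrm{bin}(r)\;\dagger\;D_{\lfloor\log_2 r\rfloor}\;\#,$$
where $\mathrm{bin}(r)$ is written with the least significant bit first.

A finite transducer can read $Z_r$ from left to right and write $Z_{r+1}$. It adds one to the counter, and if the counter becomes longer it applies one step of $U$ to the description. For this it has to hold back only a bounded number of symbols. Our queue automaton is this transducer. It returns to $q_0$ after reading $\#$, and it is in a signal state exactly when it has just read the distinguished state of $U$. Put $\iota_e=Z_1$. Round $r$ consists of the $|Z_r|$ configurations starting with $(q_0,Z_r)$.

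If we run a configuration of round $r$ until the first $\#$ has been read, we obtain $(q_0,Z_{r+1})$. So $\rho$ is well defined, and statements 1, 2 and 4 follow. For statement 3, treat the given configuration in the same way, rejecting it if it contains no $\#$. Read $r+1$ from the result, generate the configurations of round $r$, and compare. ∎

We now take the following main letters, from disjoint alphabets:

- the elements of $\mathbb Z_3$;
- the *tape letters* $a\in\Gamma$;
- the *brackets* $[_{q,i}$ and $]_{q,i}$ for $q\in Q$ and $i\in\mathbb Z_3$.

This alphabet does not depend on $e$. For a position $x$ of a word $w$, let $\mathrm{pre}(x)\in\Gamma^*$ be the word formed by all tape letters to the left of $x$, whether live or not.

**Definition 3.3.** The undirected graph $G_e(w)$ has three kinds of vertices.

- A *reference of type $i$* is a live position with letter $i\in\mathbb Z_3$.
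- A *flag* is a live position with a tape letter.
- A *window* with state $q$ and *grade* $i$ is a pair $x<y$ of live positions with letters $[_{q,i}$ and $]_{q,i}$. Its configuration is $(q,u)$, where $\mathrm{pre}(y)=\mathrm{pre}(x)u$.

Types and grades are computed modulo 3. The edges are the following.

- **(E1)** References of different types are adjacent.
- **(E2)** A window of grade $i$ is adjacent to the references of type $i$.
- **(E3)** A window $(x,y)$ of grade $i$ with state $q_0$, $\mathrm{pre}(x)=\epsilon$ and $\mathrm{pre}(y)=\iota_e$ is adjacent to the references of type $i+1$.
- **(E4)** A window $(x,y)$ with state $q$ and grade $i$ is adjacent to a window $(x',y')$ with state $q'$ and grade $i+1$ if, for some transition $\delta(q,a)=(q',g)$, we have $\mathrm{pre}(x')=\mathrm{pre}(x)a$ and $\mathrm{pre}(y')=\mathrm{pre}(y)g$.
- **(E5)** A flag is adjacent to the references of types $0$ and $1$.
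- **(E6)** A flag $p$ is adjacent to every window $(x,y)$ of grade $0$ that has a signal state and satisfies $p<x$.

Let $L_e=\{w\mid G_e(w)\text{ is a nonempty clique}\}$.

**Proposition 3.4.** *The languages $K$ and $L_e$ are in $\mathcal L_{3/2}(2)$, and $\square$ is neutral for them. A dfa for $L_e$ can be computed from $e$. Moreover $K\le_{\mathrm{plt}}L_e$.*

*Proof.* A position $x$ with a main letter is live if and only if either some later main letter has no eraser between $x$ and itself, or no eraser follows $x$ at all. This is a $\Sigma_2$ formula.

For a fixed word $g$, the tape letters between two positions spell $g$ if and only if they contain $g$ as a subword and there are at most $|g|$ of them. This is a boolean combination of $\Sigma_1$ formulas. The same therefore holds for the conditions on $\mathrm{pre}$ in (E3) and (E4), and hence for adjacency and non-adjacency of given vertices.

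Consequently, "$G_e(w)$ has a vertex" and "$G_e(w)$ has two distinct non-adjacent vertices" are $\Sigma_2$ sentences, computable from $e$. Their difference defines $L_e$. So $L_e\in\mathcal L_{3/2}(2)$ by Theorem 2.1, and the sentences can be converted into a dfa. Inserting $\square$ does not change the graph.

For words over the alphabet of $K$ the graph consists of references only, so such a word is in $L_e$ if and only if it is in $K$. This gives the statements about $K$, with the identity as the reduction. ∎

## 4 A Criterion for Reducibility to $K$

**Theorem 4.1.** *$L_e\le_{\mathrm{plt}}K$ if and only if $W_e$ is finite.*

The two directions are Propositions 4.3 and 4.5.

For the first direction we show that erasers allow a reduction to search its input. A *search query* to a word $w$ of length $n$ is a pair $(p,\Delta)$, where $0\le p\le n$ and $\Delta$ is a set of letters. Its answer is the least position greater than $p$ with a letter in $\Delta$, or $n+1$ if there is none. The next lemma is the usual simulation of NP queries by a unique guess that is verified universally.

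**Lemma 4.2.** *Suppose an algorithm receives $n=|w|$ and an index $j\le n^{O(1)}$, runs in time polylogarithmic in $n$ with search queries to $w$, and outputs an element of $\mathbb Z_3$ or nothing. Then there is a polylogtime map $f$ such that the live positions of $f(w)$ spell the outputs of the algorithm for $j=1,2,\dots$.*

*Proof.* Let $m$ be the time bound, enforced by a clock. The word $f(w)$ has a segment of length $1+m(n+1)$ for each pair $(j,\alpha)$ with $\alpha\in[n+1]^m$, in lexicographic order. Run the algorithm on $j$, using the entries of $\alpha$ as the answers to its queries. If it outputs nothing, or if an unused entry of $\alpha$ differs from 1, the segment consists of letters $\square$.

Otherwise the segment starts with the output. Its remaining positions are indexed by pairs $(l,x)\in[m]\times[n+1]$. Such a position carries $\bullet$ if there is an $l$-th query and $x$ refutes its answer, and it carries $\square$ otherwise. Here $x$ refutes the answer $a$ to $(p,\Delta)$ in two cases:

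- $p<x<a$ and $w_x\in\Delta$;
- $x=a$, and either $a\le p$, or $a\le n$ and $w_a\notin\Delta$.

An answer is correct if and only if nothing refutes it. So for each $j$ only the segment of the correct answers can contain a live position, and it does so exactly if the algorithm has an output. Each letter of $f(w)$ is computable in polylogarithmic time. ∎

**Proposition 4.3.** *If $W_e$ is finite, then $L_e\le_{\mathrm{plt}}K$.*

*Proof.* By Lemma 3.2 there is a number $\rho_0$ such that every configuration on the run with a signal state has round number at most $\rho_0$. Call a window $(x,y)$ with configuration $c$ *good* if

- **(G1)** $c$ is on the run and $\rho(c)\le x$, and
- **(G2)** if $\rho(c)\le\rho_0$, then $c=c_t$ for $t=|\mathrm{pre}(x)|$, and there is no flag to the left of $x$.

Note that (G1) compares the round number with the actual position $x$ in the input. Give colour $i$ to a reference of type $i$, and colour $2$ to a flag. Give colour $i+2$ to a window of grade $i$ if it is good, and colour $i+1$ otherwise.

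**Claim.** *If $G_e(w)$ is a clique, then its vertices have different colours.*

Edges of the forms (E1), (E2) and (E5) clearly join different colours. The window in (E3) is good, so its colour is $i+2\ne i+1$. The window in (E6) is not good: otherwise its configuration would be on the run with a signal state, and (G2) would exclude the flag. So its colour is $1\ne2$.

The two windows in (E4) have the same colour only if $(x,y)$ is good and $(x',y')$ is not. Suppose $(x,y)$ is good, with configuration $c=(q,u)$. Then $u$ is nonempty, since the run is infinite. Both $\mathrm{pre}(x)a$ and $\mathrm{pre}(x)u$ are prefixes of the sequence of tape letters of $w$, so $u$ starts with $a$. Hence the configuration $c'$ of $(x',y')$ is the successor of $c$. Since $x'>x$, we get $\rho(c')\le\rho(c)+1\le x'$. This is (G1).

If $\rho(c')\le\rho_0$, then $\rho(c)\le\rho_0$, so $c=c_t$ with $t=|\mathrm{pre}(x)|$. Thus $c'=c_{t+1}$ and $|\mathrm{pre}(x')|=t+1$. Finally, the clique contains windows of two different grades, while flags are adjacent only to windows of grade $0$. So $w$ has no flag at all. This is (G2), and the claim is proved.

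Whether a position is live, and whether two vertices are adjacent, can be tested with a constant number of search queries. Goodness can be tested in polylogarithmic time with search queries, as follows. By (G1) and Lemma 3.2.2, a good window contains $O(\log n)$ tape letters, so we can stop reading when this bound is exceeded. Then we apply Lemma 3.2.3. Condition (G2) concerns only boundedly many initial tape letters, because only finitely many $c_t$ have round number at most $\rho_0$.

By Lemma 4.2 there is therefore a polylogtime map $f$ such that $f(w)$ has one live position for each vertex of $G_e(w)$, carrying its colour, and two live positions with letter $0$ for each pair of distinct non-adjacent vertices. If $G_e(w)$ is empty or is not a clique, then $f(w)\notin K$. Otherwise $f(w)\in K$ by the claim. ∎

For the converse we need inputs on which removing one eraser rarely affects the reduction. Fix a word of $B$ main letters, numbered $1,\dots,B$. After the $b$-th letter insert a *block* of $N$ positions, called block $b$. For $z\in[N]^B$ and $S\subseteq[B]$, let $w_S$ be the word which has an eraser at place $z_b$ of block $b$ for every $b\notin S$, and $\square$ at all other places of the blocks. The live main letters of $w_S$ are exactly those in $S$.

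A *$d$-test* is a list of partial assignments, each of which prescribes the letters at no more than $d$ positions. A word *passes* the test if it agrees with none of them.

**Lemma 4.4.** *Let $B<2^d$ and $N\ge2Bd$, and put $\kappa=7d(2d+1)$. For any family of at most $2^{3d}$ $d$-tests there is $z\in[N]^B$ with the following property. For each test $W$ of the family and each $S$ with $|S|\le3$, there are fewer than $\kappa$ indices $b$ for which $W$ has different outcomes on $w_S$ and $w_{S\cup\{b\}}$.*

*Proof.* If $w_S$ fails $W$, it agrees with one assignment of the list. This assignment touches at most $d$ blocks, and only their indices can change the outcome.

Now suppose that $w_S$ passes $W$ and that $w_{S\cup\{b\}}$ fails for $\kappa$ indices $b$. For each of them choose an assignment $C_b$ of $W$ that agrees with $w_{S\cup\{b\}}$. Join two of these indices if the assignment of one touches the block of the other. Every subgraph of the resulting graph has average degree at most $2d$. So the graph is $(2d+1)$-colourable and has an independent set $I$ of size $7d$.

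Let $z$ be uniformly random. We bound the probability that this situation occurs for fixed $W$, $S$ and $I$. Fix the entries of $z$ outside $I$, which determines $w_{S\cup I}$. For $b\in I$, let $C'_b$ be the first assignment of $W$ that agrees with $w_{S\cup I}$ and touches no block in $I\setminus\{b\}$. If the situation occurs, then $C'_b$ exists, because $C_b$ qualifies. It agrees with $w_{S\cup\{b\}}$ but not with $w_S$, so it prescribes the letter at place $z_b$ of block $b$. As $C'_b$ does not depend on the entries of $z$ in $I$, this leaves at most $d$ values for each $z_b$. The probability is thus at most $(d/N)^{7d}$.

There are at most $2^{3d}$ choices for $W$, at most $(B+1)^3\le2^{3d}$ for $S$, and at most $B^{7d}$ for $I$. The total probability is at most $2^{6d}(Bd/N)^{7d}\le2^{-d}<1$. ∎

**Proposition 4.5.** *If $W_e$ is infinite, then $L_e\not\le_{\mathrm{plt}}K$.*

*Proof.* Assume that $f$ is a reduction. Choose a large $t$ such that $c_t$ has a signal state.

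*The inputs.* Let $v$ be $\iota_e$ followed by everything that is appended to the queue in the first $t$ steps, so that $|v|=O(t)$. For $0\le s\le t$ let $q_s$ be the state of $c_s$. The queue of $c_s$ is $v_{s+1}\cdots v_{\ell_s}$ for some $\ell_s>s$. Put $i_s=(s-t)\bmod3$.

Insert into $v$ the following *groups*, each consisting of $t^2$ copies of one letter:

- for each $i\in\mathbb Z_3$, a group of letters $i$ at the front;
- for each $s\le t$, a group of letters $[_{q_s,i_s}$ with exactly $s$ tape letters before it;
- for each $s\le t$, a group of letters $]_{q_s,i_s}$ with exactly $\ell_s$ tape letters before it.

This gives a word of $B=\Theta(t^3)$ main letters. With $N=B^2$, the words $w_S$ have length $n=\Theta(t^9)$. On this length $f$ consists of $\lambda<2^d$ decision trees of depth at most $d=(\log t)^{O(1)}$.

*The tests.* For $1\le p<p'\le\lambda+1$ and $i\in\mathbb Z_3$ consider the following property of $w$: the word $f(w)$ has letter $i$ at position $p$, has $\square$ strictly between $p$ and $p'$, and has a main letter at $p'$ unless $p'=\lambda+1$. This is a $d$-test, whose list consists of the paths in the decision trees that lead to a wrong letter. We call $i$ its *colour*, and we regard tests with different indices $(p,p',i)$ as different.

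The tests passed by $w$ correspond bijectively to the live positions of $f(w)$. Hence

$$w\in L_e\iff w\text{ passes some test, and no two tests of the same colour.}\tag{1}$$

For large $t$ the hypotheses of Lemma 4.4 hold. Fix $z$ and $\kappa=(\log t)^{O(1)}$ as in that lemma.

*The word $w_\emptyset$ passes no test.* Its graph is empty, so it is not in $L_e$. If it passed some test, then by (1) it would pass two of the same colour. Since $t^2>2\kappa$, the word $w_{\{b\}}$ would pass both for some $b$ in the group of letters $0$. But the graph of $w_{\{b\}}$ is a single reference, so $w_{\{b\}}\in L_e$. This contradicts (1).

*A graph $H$.* Independently and uniformly at random, choose one letter from each group and one of the first $t$ tape letters. These choices define the following subsets of $[B]$:

- $R_i$ consists of the chosen letter $i$;
- $V_s$ consists of the two brackets chosen for $s$;
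- $F$ consists of the chosen tape letter.

These sets are the vertices of $H$. Its edges are
$$R_iR_j\ (i\ne j),\qquad V_sR_{i_s},\qquad V_0R_{i_0+1},\qquad V_sV_{s+1}\ (s<t),\qquad FR_0,\ FR_1,\qquad FV_t .$$
For each vertex $I$ of $H$, the graph $G_e(w_I)$ has exactly one vertex. For each edge $IJ$, the graph $G_e(w_{I\cup J})$ has exactly two vertices. In the case $V_sV_{s+1}$ this uses $i_s\ne i_{s+1}$, which prevents the brackets from forming further windows. The two vertices are adjacent by (E1)–(E6), respectively. So all the words $w_I$ and $w_{I\cup J}$ are in $L_e$.

The graph $H$ is not 3-colourable. Indeed, we may assume that $R_i$ has colour $i$. Then $V_0$ has colour $i_0+2$. If $V_s$ has colour $i_s+2$, then $V_{s+1}$ can have neither this colour nor $i_{s+1}=i_s+1$, so it has colour $i_s=i_{s+1}+2$. Thus $V_t$ has colour $2$. Its neighbour $F$ also has colour $2$, since it is adjacent to $R_0$ and $R_1$.

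*The reduction colours $H$.* For each vertex $I$, let $W_I$ be the first test passed by $w_I$. It depends only on the random choices made for $I$. Call an ordered edge $(I,J)$ *bad* if $w_{I\cup J}$ fails $W_I$ or $w_J$ passes $W_I$.

Condition on $I$. We know that $w_I$ passes $W_I$ and that $w_\emptyset$ fails it. Go from $w_I$ to $w_{I\cup J}$, and from $w_\emptyset$ to $w_J$, adding the elements of $J$ one at a time. There are at most four additions, each to a set of size at most 3. By Lemma 4.4, each changes the outcome with probability at most $\kappa/t^2$ if $J\ne F$, and at most $\kappa/t$ if $J=F$. There are $O(t)$ ordered edges, and only three have $J=F$. So the probability that a bad edge exists is $O(\kappa/t)$, which is less than 1 for large $t$.

Fix a choice without bad edges. For an edge $IJ$, the tests $W_I$ and $W_J$ are different, since $w_J$ passes only the second. The word $w_{I\cup J}\in L_e$ passes both, so by (1) they have different colours. Giving each $I$ the colour of $W_I$ is thus a 3-colouring of $H$, a contradiction. ∎

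## 5 A Characterization of Reducibility to Level 1

In this section $L\subseteq(A\cup\{\square\})^*$ is regular, $M\subseteq(C\cup\{\square\})^*$ is in $\mathcal L_1$, and $\square\notin A\cup C$ is neutral for both. Let $\mathrm{sub}(v)$ be the set of nonempty words over $C$ of length at most $k$ that are subwords of $v$. We fix $k$ such that $\mathrm{sub}(v)$ determines whether $v\in M$. Such a $k$ can be found from a dfa for $M$ by trying $k=1,2,\dots$.

**Definition 5.1.** A *table of size $n$* is a finite sequence $T$ of *tokens*. Each token has a letter from $C$ and a *demand* $D\subseteq[n]\times A$. A word $w$ of length $n$ *meets* $D$ if $w_x=a$ for all $(x,a)\in D$. The output $T(w)$ is the sequence of letters of those tokens whose demands $w$ meets. The table is *correct* if $T(w)\in M\Leftrightarrow w\in L$ for all $w$ of length $n$.

A scheme describes tables of all sizes at once.

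**Definition 5.2.** A *scheme* has finitely many *generators*. A generator $g$ has an arity $m_g\ge0$, a letter from $C$, and a demand $D_g\subseteq[m_g]\times A$. An *instance* is a pair $(g,X)$, where $X=\{x_1<\dots<x_{m_g}\}$ is a set of positive integers. It has the letter of $g$ and the demand $\{(x_i,a)\mid(i,a)\in D_g\}$. The scheme also specifies a total preorder on the instances such that

1. the comparison of $(g,X)$ and $(g',X')$ depends only on $g$, $g'$ and the relative order of the elements of $X$ and $X'$;
2. tied instances have the same letter and the same demand.

The instances with $X\subseteq[n]$, arranged in this order and with tied instances identified, form a table of size $n$. The scheme is *correct* if all these tables are correct.

**Theorem 5.3.** *The following are equivalent:*

1. *$L\le_{\mathrm{plt}}M$.*
2. *For every $n$ there is a correct table of size $n$.*
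3. *There is a correct scheme.*

*Proof.* $(1)\Rightarrow(2)$. Let $f$ be a reduction and fix $n$. Consider inputs of length $n|A|m$ for a large $m$, on which the decision trees of $f$ have depth $d=(\log m)^{O(1)}$. Divide the positions into consecutive intervals of length $m$, indexed by the pairs $(x,a)\in[n]\times A$ in lexicographic order. In each interval choose a position $p(x,a)$, independently and uniformly at random.

For $w$ of length $n$, let $\hat w$ have the letter $a$ at $p(x,a)$ whenever $w_x=a$, and $\square$ elsewhere. Then $\hat w\in L\Leftrightarrow w\in L$. For every $s\in\mathrm{sub}(f(\hat w))$ take the lexicographically first occurrence of $s$ in $f(\hat w)$, and call its positions *selected for $w$*.

The trees of the positions selected for $w$ make $O(d)$ queries on $\hat w$ in total. The positions $p(x,a)$ with $w_x\ne a$ are independent of $\hat w$. So with probability $1-O(d/m)$ none of them is queried by these trees, for all $w$ simultaneously. The constant here depends on $n$ but not on $m$. Fix such a choice of the positions.

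Let $j$ be selected for $w$. Give $j$ a token whose letter is the $j$-th letter of $f(\hat w)$, and whose demand consists of the pairs $(x,a)$ such that tree $j$ queries $p(x,a)$ on $\hat w$. This token does not depend on $w$, because tree $j$ follows the same path on $\hat w$ as on the word that has $a$ at $p(x,a)$ for all pairs $(x,a)$. Tree $j$ also follows this path on $\hat w'$ for every $w'$ that meets the demand.

Let $T$ consist of these tokens in the order of their positions $j$. For every $w$, the word $T(w)$ is a subword of $f(\hat w)$ and contains all positions selected for $w$. Hence $\mathrm{sub}(T(w))=\mathrm{sub}(f(\hat w))$, and $T$ is correct.

$(2)\Rightarrow(3)$. Let $T_n$ be a correct table of size $n$. For $u\in A^*$ and $X\subseteq[n]$ with $|X|=|u|$, let $u[X]$ be the word of length $n$ with $u$ on $X$ and $\square$ elsewhere.

A *name* is a triple $g=(u,s,i)$ with $u\in A^*$, $s\in C^*$ and $1\le i\le|s|\le k$. Its arity is $|u|$ and its letter is $s_i$. If $s\in\mathrm{sub}(T_n(u[X]))$, let $t_n(g,X)$ be the $i$-th token in the lexicographically first occurrence of $s$. Otherwise $t_n(g,X)$ is undefined. The demand of $t_n(g,X)$ is met by $u[X]$, so it is contained in $X\times A$.

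The *type* of a set $Y\subseteq[n]$ records the following data about the tokens $t_n(g,X)$ with $X\subseteq Y$, after $Y$ is identified with $[|Y|]$ in increasing order:

- which of them are defined;
- their demands;
- for any two of them, whether they are equal or which comes first in $T_n$.

For each size of $Y$ there are finitely many types. By Ramsey's theorem, for every $m$ there are $n$ and an $m$-element set $H\subseteq[n]$ such that, for each $j\le m$, all $j$-element subsets of $H$ have the same type $\tau_j$. The sequences $(\tau_0,\dots,\tau_m)$ arising in this way form an infinite, finitely branching tree. By König's lemma it has an infinite branch $\tau_0,\tau_1,\dots$.

Call a name *present* if its token is defined according to $\tau_{|u|}$, and read its demand from that type. Compare instances $(g,X)$ and $(g',X')$ of present names as prescribed by $\tau_{|X\cup X'|}$. By construction we have:

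> $(*)$ For every $m$ there are $n$ and an increasing map $h:[m]\to[n]$ such that, for $X\subseteq[m]$, the token $t_n(g,h(X))$ is defined if and only if $g$ is present. The map $(g,X)\mapsto t_n(g,h(X))$ preserves letters, demands (transported by $h$), strict order and ties.

In particular, the comparison is a total preorder with both properties of Definition 5.2. So the present names form a scheme, except that there may be infinitely many of them.

Put $\Sigma(u)=\{s\mid(u,s,1)\text{ is present}\}$. By $(*)$ and the correctness of the tables, $\Sigma(u)=\mathrm{sub}(v)$ for some word $v$ with $v\in M\Leftrightarrow u\in L$. For each $s$, the set $\{u\mid s\in\Sigma(u)\}$ has finitely many $\preceq$-minimal elements. Keep as generators only the names $(u,s,i)$ in which $u$ is one of these elements. This is a scheme. Let $v_w$ be its output on $w$, and let $\bar w$ be $w$ without the letters $\square$. It suffices to show that $\mathrm{sub}(v_w)=\Sigma(\bar w)$.

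Let $s\in\mathrm{sub}(v_w)$. Apply $(*)$ with $m=|w|$, and let $X$ be the set of positions of $w$ with a letter from $A$. The instances that spell $s$ are mapped to an increasing sequence of tokens whose demands are met by $\bar w[h(X)]$. So $s\in\mathrm{sub}(T_n(\bar w[h(X)]))$, which means $s\in\Sigma(\bar w)$.

Conversely, let $s\in\Sigma(\bar w)$. Choose a minimal $u\preceq\bar w$ with $s\in\Sigma(u)$, and let $X$ be an occurrence of $u$ in $w$. The instances $((u,s,i),X)$ for $i=1,\dots,|s|$ are strictly increasing, and $w$ meets their demands. So $s\in\mathrm{sub}(v_w)$.

$(3)\Rightarrow(1)$. For inputs of length $n$, index the output positions by the triples $(r,g,\bar x)$ in lexicographic order. Here $g$ is a generator, $\bar x\in[n]^{m_g}$, and $r$ ranges from $0$ to the number of instances in $[n]$. Output the letter of $g$ if all of the following hold, and output $\square$ otherwise:

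- $\bar x$ is increasing, so that it defines an instance $(g,X)$;
- exactly $r$ instances in $[n]$ are strictly smaller than $(g,X)$;
- no instance in $[n]$ that is tied with $(g,X)$ precedes it lexicographically;
- the input meets the demand of $(g,X)$.

(If there are no generators, output $\square$.) Apart from neutral letters, the result is the output of the scheme.

The second and third conditions are checked by counting instances $(g',X')$ according to $g'$ and the position of $X'$ relative to $X$. There are boundedly many cases. In each case the count is a product of binomial coefficients with bounded lower entries, whose upper entries are the lengths of the gaps of $X$ in $[n]$. So every output letter is computable in polylogarithmic time. ∎

**Corollary 5.4.** *Given dfa's for $L$ and $M$ as above, it is decidable whether $L\le_{\mathrm{plt}}M$.*

*Proof.* The existence of a correct table of size $n$ is decidable. Indeed, a correct table stays correct if we keep only the tokens of one occurrence of each $s\in\mathrm{sub}(T(w))$ for each $w$, and this bounds its length.

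Schemes can be enumerated. If $m$ is the largest arity, then the comparison rule is a finite object, and the requirements of Definition 5.2 can be checked on the instances in $[3m]$.

Correctness of a scheme is decidable as well. For each $s$, the set of words $w$ with $s\in\mathrm{sub}(v_w)$ is upward closed under $\preceq$, and its minimal elements have length at most $km$. So we can compute a dfa for it. The set $\{w\mid v_w\in M\}$ is a computable boolean combination of these sets, and we compare it with $L$.

Now search in parallel for a correct scheme and for a size without a correct table. By Theorem 5.3 exactly one search succeeds, and it gives the answer. ∎

## 6 Complexity Theoretical Consequences

We now translate the results into statements about leaf classes.

**Theorem 6.1.** *Let $K$ be the language of Definition 3.1. Given a dfa for a language $L$, each of the following questions is $\Sigma^0_2$-complete:*

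1. *Does $\mathrm{Leaf}^{\mathrm P}(L)^O\subseteq\mathrm{Leaf}^{\mathrm P}(K)^O$ hold for every oracle $O$?*
2. *Does $\mathrm{Leaf}^{\mathrm P}(L)^O=\mathrm{Leaf}^{\mathrm P}(K)^O$ hold for every oracle $O$?*

*Hardness holds already for languages $L\in\mathcal L_{3/2}(2)$ with a neutral letter over one fixed alphabet. Both questions remain $\Sigma^0_2$-complete if $K$ is replaced by a second regular language given in the input.*

*Proof.* By Theorem 2.2, an inclusion holds for all oracles if and only if there is a clocked polylogtime machine that is a correct reduction on all words. This is a $\Sigma^0_2$ condition. By Proposition 3.4 and Theorem 4.1, for $L=L_e$ each of the two questions has a positive answer if and only if $W_e$ is finite. ∎

A $\Sigma^0_2$-complete set is neither recursively enumerable nor the complement of such a set. This gives the following.

**Corollary 6.2.** *There is no computable invariant of finite automata that classifies their leaf classes up to relativizable equality. Every sound, recursively axiomatized theory fails to prove some true relativizable equality $\mathrm{Leaf}^{\mathrm P}(L_e)=\mathrm{Leaf}^{\mathrm P}(K)$. For some other $e$, it fails to prove the existence of a separating oracle although there is one.*

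The size of the alphabet is not the cause of undecidability.

**Corollary 6.3.** *Polylogtime reducibility is $\Sigma^0_2$-complete on the starfree languages over $\{0,1\}$, even for a fixed target language.*

*Proof.* Let $L$ be starfree over $\{a_1,\dots,a_m,\square\}$, with $\square$ neutral. For $w\in\{0,1\}^*$, let $\pi(w)$ have the letter $a_j$ at each position where a factor $01^j0$ with $1\le j\le m$ starts, and $\square$ at all other positions. The language $L'=\pi^{-1}(L)$ is first-order definable, hence starfree. The map $\pi$ reduces $L'$ to $L$, and the block code $a_j\mapsto01^j0^{m+1-j}$, $\square\mapsto0^{m+2}$ reduces $L$ to $L'$. Apply this to $L_e$ and to $K$. ∎

One level lower, Corollary 5.4 and Theorem 2.2 give an algorithm.

**Theorem 6.4.** *Given dfa's for a regular language $L$ and a language $M\in\mathcal L_1$, both with a neutral letter, one can decide whether $\mathrm{Leaf}^{\mathrm P}(L)^O\subseteq\mathrm{Leaf}^{\mathrm P}(M)^O$ holds for every oracle $O$.*

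If computation paths are allowed to output nothing, this covers all regular $L$ and all piecewise testable $M$, since a neutral letter can then be added to both without changing their classes.

The two theorems lie on either side of the result of [Her95]. Theorem 6.4 removes commutativity from it. The language $K$, in contrast, is again a bounded counting condition: there is at least one path, and at most one of each of three colours. The only difference is that a path is counted subject to a coNP test, namely the absence of an eraser. Theorem 6.1 shows that inclusion of regular leaf classes in this one class is already undecidable.

These results concern relativizable inclusion. An unconditional unrelativized version of Theorem 6.1 would imply $\mathrm P\ne\mathrm{PSPACE}$, since otherwise all the classes $\mathrm{Leaf}^{\mathrm P}(L_e)$ and $\mathrm{Leaf}^{\mathrm P}(K)$ equal P. Two cases remain open: target languages in $\mathcal L_{3/2}$ itself, and languages of level 1 without a neutral letter in the balanced model.

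## References

[BCS92] D. P. Bovet, P. Crescenzi, R. Silvestri. A uniform approach to define complexity classes. *Theoret. Comput. Sci.* 104, 1992.

[BFM23] P. Barceló, D. Figueira, R. Morvan. Separating automatic relations. *MFCS 2023*. arXiv:2305.08727.

[BFM26] P. Barceló, D. Figueira, R. Morvan. Undecidability of colorability for automatic graphs and its consequences for separability problems. arXiv:2612.50703.

[BKS99] B. Borchert, D. Kuske, F. Stephan. On existentially first-order definable languages and their relation to NP. *RAIRO Theor. Inform. Appl.* 33, 1999.

[Bor95] B. Borchert. On the acceptance power of regular languages. *Theoret. Comput. Sci.* 148, 1995.

[BS79] T. P. Baker, A. L. Selman. A second step toward the polynomial hierarchy. *Theoret. Comput. Sci.* 8, 1979.

[BV98] H.-J. Burtschick, H. Vollmer. Lindström quantifiers and leaf language definability. *Internat. J. Found. Comput. Sci.* 9, 1998.

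[CHVW98] K. Cronauer, U. Hertrampf, H. Vollmer, K. W. Wagner. The chain method to separate counting classes. *Theory Comput. Syst.* 31, 1998.

[DD26] Every level of the dot-depth hierarchy is decidable. Preprint, arXiv:2612.46894.

[Gla04] C. Glaßer. Counting with counterfree automata. ECCC Report TR04-011, 2004.

[Her95] U. Hertrampf. Classes of bounded counting type and their inclusion relations. *STACS 1995*, LNCS 900.

[Hig52] G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* (3) 2, 1952.

[HLSVW93] U. Hertrampf, C. Lautemann, T. Schwentick, H. Vollmer, K. W. Wagner. On the power of polynomial time bit-reductions. *Structure in Complexity Theory*, 1993.

[PP86] D. Perrin, J.-E. Pin. First-order logic and star-free sets. *J. Comput. System Sci.* 32, 1986.

[PPZ99] R. Paturi, P. Pudlák, F. Zane. Satisfiability coding lemma. *Chicago J. Theoret. Comput. Sci.*, 1999.

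[PZ24] T. Place, M. Zeitoun. Dot-depth three, return of the J-class. *LICS 2024*. arXiv:2401.16195.

[Sel09] V. L. Selivanov. Hierarchies and reducibilities on regular languages related to modulo counting. *RAIRO Theor. Inform. Appl.* 43, 2009.

[Soa87] R. I. Soare. *Recursively Enumerable Sets and Degrees*. Springer, 1987.

[SW98] H. Schmitz, K. W. Wagner. The boolean hierarchy over level 1/2 of the Straubing-Thérien hierarchy. arXiv:cs/9809118, 1998.

[SW05] V. L. Selivanov, K. W. Wagner. A reducibility for the dot-depth hierarchy. *Theoret. Comput. Sci.* 345, 2005.

[Tho82] W. Thomas. Classifying regular events in symbolic logic. *J. Comput. System Sci.* 25, 1982.

[Ver93] N. K. Vereshchagin. Relativizable and non-relativizable theorems in the polynomial theory of algorithms. *Izv. Ross. Akad. Nauk Ser. Mat.* 57, 1993.
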